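\documentclass[onecolumn,nofootinbib,11pt]{revtex4}
\usepackage{amssymb,amsmath}
\newcommand{\ex}{\mathrm{e}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}
\title{The minimal correction to Coulomb's law and the thickness of string-like branes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The thickness $\Delta$ of a six-dimensional string-like brane with a gravitationally trapped photon is constrained without choosing a model. For every non-compact geometry that obeys the null energy condition, with a warp factor decaying at a rate at most $c$, we prove that the relative correction to Coulomb's law at any distance $x$ is at least $16/(\pi c^2\Delta x)$. The constant is optimal. We also prove a lower bound on the weight of the light massive modes, and a sharp bound at short distances. Red-giant cooling and the muon magnetic moment then yield $8\times10^{23}\,{\rm GeV}/c^2\lesssim\Delta\lesssim1.1\times10^{-17}$\,m. These limits replace the ones previously inferred from monopoles, and extend the thin-brane stellar bound to thick branes of arbitrary profile.
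\end{abstract}
\maketitle

\section{Introduction}

The purpose of this work is to delimit the thickness of six-dimensional (6D) string-like branes, for a whole class of geometries at once. In these brane-worlds gravity alone traps a massless gauge field \cite{Oda,DRT}. The standard examples are the thin Gherghetta--Shaposhnikov (GS) model \cite{GS} and the regular Hamilton Cigar (HC) model \cite{HC}. In both, the warp factor falls off as $\ex^{-cr}$ and the photon is accompanied by a continuum of massive modes.

Monopoles were proposed as probes of the brane thickness $\Delta$ in Ref.~\cite{HdR}. Dantas, da Rocha and Almeida \cite{DRA} carried this idea to 6D and reported $\Delta\gtrsim6.1/c$ for the HC model and $\Delta\gtrsim64/c$ for the GS model. For $c\sim10^{-2}$\,GeV they quoted the lower limits $1.3\times10^{-16}$\,m and $5.9\times10^{-17}$\,m, respectively. Their upper limit was the torsion-balance value of $44\,\mu$m \cite{Kapner}. They studied the correction to Coulomb's law qualitatively and left its use as a constraint open.

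For the thin geometry much more is known. Its modes were found in Ref.~\cite{DRT} and confronted with atomic data in Refs.~\cite{Lamb,Linares}. The strongest limit we know of is due to Friedland and Giannotti \cite{FG}, who showed that plasmon escape from red giants requires $c/2\gtrsim1.4\times10^{24}$\,GeV. That calculation relies on the exact thin-brane modes, and we shall see that its conclusion about $c$ fails for thick branes. For thick branes, corrections to the potentials have been obtained in specific models \cite{Guo} or from the asymptotic form of the metric \cite{Csaki}. There are also geometry-independent bounds on the masses of spin-two modes \cite{Cheeger}. A gapless continuum, however, can only be constrained if one controls its \emph{coupling} to the brane.

In the present paper we bound this coupling from below, in terms of $c$ and $\Delta$ only. The central results are the inequalities (\ref{coulomb}), (\ref{light}) and (\ref{short}), which lead to the window (\ref{window}). The paper is organized as follows: Sect.~\ref{sec-gauge} defines the models and proves the three inequalities. Sect.~\ref{sec-mono} shows why monopoles do not provide a lower limit on the thickness. Sect.~\ref{sec-bounds} compares the inequalities with observations, and Sect.~\ref{sec-conc} contains our conclusions. Natural units are used.

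\section{The string-like models and the massive gauge modes}\label{sec-gauge}

\subsection{The class of models and the gauge field localization}

We consider the metric
\be
ds^2=\sigma(r)\eta_{\mu\nu}dx^\mu dx^\nu+dr^2+\sigma(r)\beta(r)d\theta^2,\qquad 0\le r<\infty,\quad 0\le\theta<2\pi,
\ee
where $\sigma$ and $\beta$ are continuous, piecewise smooth and positive for $r>0$. The core $r=0$ is either a ring, $\beta(0)>0$, or a tip, where $\sqrt\beta$ vanishes linearly. Three conditions are imposed.
\begin{enumerate}
\item[(i)] The warp factor obeys $\sigma\le\sigma(0)=1$, and the photon is localized: $N=\int_0^\infty\sqrt{\sigma\beta}\,dr<\infty$.
\item[(ii)] The rate $c=\sup_r(-\sigma'/\sigma)$ is finite. This holds whenever the curvature is bounded, since the sectional curvature along the brane is $-(\sigma'/2\sigma)^2$.
\item[(iii)] The null energy condition holds for light rays along $\theta$. By the Einstein equations, this means
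\be\label{nec}
R^\theta{}_\theta-R^0{}_0=-\frac{1}{\sigma^{5/2}\sqrt\beta}\left[\sigma^{5/2}\big(\sqrt\beta\big)'\right]'\ge0 .
\ee
\end{enumerate}
Condition (iii) is used only through the fact that \emph{$\beta$ is non-decreasing}. Indeed, if $\sigma^{5/2}(\sqrt\beta)'=-C<0$ at some radius, then Eq.~(\ref{nec}) and $\sigma\le1$ give $(\sqrt\beta)'\le-C$ at all larger radii, and $\beta$ would vanish at finite $r$.

We define the thickness as the equivalent width of the scale factor,
\be
\Delta=2\int_0^\infty\sqrt{\sigma}\,dr ,
\ee
which is finite by (i) and the monotonicity of $\beta$. Ref.~\cite{DRA} uses instead $2r^*$, where $r^*$ marks the surface of the brane. If $\sigma\le\ex^{-c(r-r^*)}$ outside that surface, then $2r^*\ge\Delta-4/c$, so lower limits on $\Delta$ carry over to $2r^*$. Table~\ref{tab} lists three members of the class. The last one is a flat core (FC) of length $L$ attached to the GS throat, and it realizes every pair $(c,\Delta)$ with $c\Delta\ge4$.

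\begin{table}[h]
\begin{tabular}{||l||c|c|c||}
\hline\hline
 & GS & HC & FC\\ \hline\hline
$\sigma(r)$ & $\ex^{-cr}$ & $\ex^{-cr+\tanh(cr)}$ & $\min\{1,\ex^{-c(r-L)}\}$\\ \hline
$\beta(r)$ & constant & $c^{-2}\tanh^2(cr)$ & constant\\ \hline
$\Delta$ & $4/c$ & between $4/c$ and $4\sqrt{\ex}/c$ & $2L+4/c$\\ \hline\hline
\end{tabular}
\caption{Warp factors and thickness of three models that obey conditions (i)--(iii).}\label{tab}
\end{table}

It is convenient to set
\be
a=\sqrt\sigma,\qquad B=\frac{\sqrt\beta}{N},\qquad f=a^2B,\qquad k=\frac c2,\qquad d=\frac\Delta2,\qquad K=k^2d=\frac{c^2\Delta}{8}.
\ee
We shall use three radial coordinates, all vanishing at the core:
\be
dz=\frac{dr}{a},\qquad dt=a\,dr,\qquad dW=B\,dt=f\,dz .
\ee
Their ranges are $z\in[0,\infty)$, $t\in[0,d)$ and $W\in[0,1)$. Here $W$ is the fraction of the photon zero mode enclosed by a given radius.

Condition (ii) reads $\partial_ta\ge-k$. It also gives $a(r_1)\ge a(r)\ex^{-k(r_1-r)}$ for $r_1>r$, which we integrate over $r_1$. Together with the monotonicity of $B$, this yields
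\be\label{basic}
a\le k(d-t),\qquad W\le Bt,\qquad B(d-t)\le1-W,\qquad W\le t/d ,
\ee
where the last inequality follows from the two preceding ones. Consequently,
\be\label{iso}
f\le k^2(d-t)^2B\le k^2(d-t)(1-W)\le K(1-W)^2 .
\ee
The GS model saturates Eq.~(\ref{iso}), with $K=k$.

For a minimally coupled Maxwell field, the $s$-wave modes of mass $m$ obey \cite{Oda,DRA}
\be\label{modes}
H\varphi_m\equiv-\frac1f\partial_z\left(f\partial_z\varphi_m\right)=m^2\varphi_m,\qquad \varphi_m(0)=1,\qquad f\partial_z\varphi_m\big|_{z=0}=0 .
\ee
The photon is $\varphi_0=1$, and we denote its coupling by $\alpha$. The massive modes, continuous or discrete, carry a positive spectral measure $d\rho(m)$. It is fixed by the completeness relation \cite{KK}
\be\label{parseval}
\int_0^\infty f\,\Phi^2dz=\hat\Phi(0)^2+\int\hat\Phi(m)^2d\rho(m),\qquad \hat\Phi(m)=\int_0^\infty f\,\Phi\,\varphi_m\,dz .
\ee
Charged particles are treated as 4D fields with an axially symmetric profile. Their coupling to the mode $m$, relative to the photon, is the average $g(m)$ of $\varphi_m$ over that profile. Unless otherwise stated they sit at the core, so that $g=1$. The Coulomb potential is then
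\be\label{pot}
V(x)=\frac\alpha x\left[1+\delta V(x)\right],\qquad \delta V(x)=\int\ex^{-mx}g(m)^2d\rho(m).
\ee
In Ref.~\cite{DRA} the corresponding integral starts at the top of the analogue potential barrier. We keep the lighter modes, which dominate at large $x$.

The FC model is solvable and will serve to test the inequalities. One has $\varphi_m=\cos mz$ for $z\le L$. For $z>L$ one has $f=1/(dk^2\bar z^2)$, with $\bar z=z-L+1/k$, and $\varphi_m={\rm Re}[C(1-im\bar z)\ex^{im(z-L)}]$. Matching at $z=L$ gives
\[
{\rm Re}\,C=-\frac km\sin mL,\qquad {\rm Im}\,C=\frac km\left(\cos mL+\frac km\sin mL\right).
\]
At infinity $\sqrt f\varphi_m$ oscillates with amplitude $A=m|C|/(k\sqrt d)$. Hence $d\rho/dm=2/(\pi A^2)$, that is,
\be\label{fc}
\frac{d\rho}{dm}=\frac{2d/\pi}{\sin^2mL+\left(\cos mL+\frac km\sin mL\right)^2}\ \longrightarrow\ \frac{2}{\pi K}\qquad(m\to0).
\ee
For $L=0$ this is the constant density $2/(\pi k)$ of the thin brane \cite{DRT}.

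\subsection{The minimal correction to Coulomb's law}

We now compare the potential in an arbitrary geometry with the potential in a GS geometry with the same $K$. The comparison is made between cumulative distributions, an idea borrowed from symmetrization theory \cite{Talenti}.

A charge at the core creates the bulk potential $\alpha\Pi/x$, where
\[
\Pi=1+\int\ex^{-mx}\varphi_m\,d\rho(m)
\]
is the kernel of $\ex^{-x\sqrt H}$. This operator is a positive average of the heat operators $\ex^{-\tau H}$. Therefore $\Pi\,dW$ is a probability measure, which concentrates at $W=0$ as $x\to0$, while $\Pi\to1$ in $L^2(dW)$ as $x\to\infty$. We have $\partial_x^2\Pi=H\Pi$ and $H=-\partial_Wf^2\partial_W$. Thus the function $X(x,W)=\int_0^W\Pi\,dW$ obeys
\be\label{X}
\partial_x^2X+f^2\partial_W^2X=0,\qquad X(x,0)=0,\qquad X(x,1)=1 .
\ee
Moreover, $X$ is non-decreasing in $W$, tends to $1$ as $x\to0$ for each $W>0$, and tends uniformly to $W$ as $x\to\infty$.

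When $f$ is replaced by $f_*=K(1-W)^2$, the solution is
\be
X_*=1+\frac{\psi}{1+K\zeta},\qquad \psi=-\frac2\pi\arctan\frac x\zeta,\qquad \zeta=\frac{W}{K(1-W)} .
\ee
In fact, $d\zeta=dW/f_*$ and $1-W=1/(1+K\zeta)$, and these reduce Eq.~(\ref{X}) to $(\partial_x^2+\partial_\zeta^2)\psi=0$. Differentiation gives $\partial_WX_*=K^{-1}(1+K\zeta)\partial_\zeta\psi-\psi$, whence
\be\label{Xstar}
\partial_WX_*\big|_{W=0}=1+\frac{2}{\pi Kx},\qquad
\partial_\zeta\partial_WX_*=-\frac{4(1+K\zeta)\,x\zeta}{\pi K(x^2+\zeta^2)^2}\le0 .
\ee
In particular, $X_*$ is concave in $W$.

Fix $\eta>0$ and let $Y(x,W)=X(x,W)-X_*(x+\eta,W)$. By Eqs.~(\ref{iso}) and (\ref{Xstar}),
\be
\partial_x^2Y+f^2\partial_W^2Y=\left(f_*^2-f^2\right)\partial_W^2X_*\le0 .
\ee
The function $Y$ vanishes at $W=0$, at $W=1$ and, uniformly, as $x\to\infty$. On the edge $x=0$, $W>0$, its lower limit is non-negative because $X\to1\ge X_*$. The same holds at the corner $x=W=0$, because $X\ge0$ and $X_*(\eta,0)=0$. A negative infimum of $Y$ would therefore be attained in the interior, which the strong maximum principle forbids \cite{PW}. Hence $Y\ge0$.

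Since $Y(x,0)=0$, it follows that $\partial_WY(x,0)\ge0$. Now $\partial_WX(x,0)=1+\delta V(x)$. Letting $\eta\to0$, we arrive at
\be\label{coulomb}
\boxed{\ \delta V(x)\ge\frac{16}{\pi c^2\Delta\,x}\qquad\text{for all }x>0 .\ }
\ee
Equality holds at every $x$ in the GS model. By Eq.~(\ref{fc}), the FC model saturates the bound as $x\to\infty$ for every admissible pair $(c,\Delta)$. Thus $\Delta\ge16/[\pi c^2x\,\delta V(x)]$ is an optimal lower limit on the thickness. In particular, the correction is never exponentially suppressed.

The energy condition cannot be dropped. Take the GS factor $\sigma$ together with $\beta=\ex^{-4\mu z}$, $\mu>0$, which leaves $c$ and $\Delta$ unchanged. Then $f^{-1/2}\propto(1+kz)\ex^{\mu z}$. The function $\sqrt f\,\partial_z\varphi_m$ vanishes at the core and obeys a Schr\"odinger equation with potential $\sqrt f\,\partial_z^2f^{-1/2}\ge\mu^2$. All the massive modes are then heavier than $\mu$.

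\subsection{The weight of the light modes}

Stars are far more sensitive than static experiments, but they emit resonantly only the modes that are lighter than the plasma frequency. Eq.~(\ref{coulomb}) does not say in which mass range the weight lies. We therefore need a lower bound on
\be\label{S}
S(\omega)=\int_{0<m<\omega}m^2\left(1-\frac{m^2}{\omega^2}\right)d\rho(m).
\ee
Our argument removes the zero mode by a transformation of the Abraham--Moses type \cite{AM}. It then follows the idea behind the Chebyshev--Markov inequalities for strings \cite{KK}. All the steps are given below.

Define
\be
y=\frac{W}{\sqrt f}=\frac{W}{a\sqrt B},\qquad I=\int_0^zy^2dz .
\ee
By Eq.~(\ref{basic}), $y$ vanishes at the core. Also $I\to\infty$ as $z\to\infty$, because $\int f\,dz=1$ on a half-line forces $\int dz/f=\infty$. Using $\partial_z=a^2\partial_t$, $\partial_tB\ge0$, $\partial_ta\ge-k$ and Eq.~(\ref{basic}), we find
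\be
\partial_zy\le a\sqrt B+\frac{kW}{\sqrt B}\le\frac{k}{\sqrt B}\left[B(d-t)+W\right]\le\frac{k}{\sqrt B}\min\{1,Bd\}\le\sqrt K .
\ee
Multiplying by $3y^2$ and integrating gives
\be\label{y}
y^3\le3\sqrt K\,I .
\ee

Next, let $\chi_m=\int_0^zf\varphi_m\,dz$, so that $f\partial_z\varphi_m=-m^2\chi_m$. Set $p_m=\chi_m/W$ and $P_m=\chi_m-W\varphi_m$. Direct differentiation yields
\be\label{system}
\frac{dP_m}{dI}=m^2p_m,\qquad \frac{dp_m}{dI}=-\frac{P_m}{y^4},\qquad p_m(0)=1,\qquad P_m(0)=0 .
\ee
Thus $d^2P_m/dI^2+m^2y^{-4}P_m=0$.

For $m=\omega$ and equality in Eq.~(\ref{y}), the solution is proportional to $P_*=\sin\xi-\xi\cos\xi$, where $\xi=\omega(3I/K)^{1/3}$. Its first positive zero lies at $\xi_1=4.4934\ldots$, the root of $\tan\xi=\xi$. Both $P_\omega$ and $P_*$ vanish at $I=0$ with finite slope, so their Wronskian vanishes there and Sturm's comparison theorem applies. By Eq.~(\ref{y}), $P_\omega$ has a first positive zero $I_\omega$, and
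\be\label{Iomega}
I_\omega\le\frac{K\xi_1^3}{3\omega^3}.
\ee
The same theorem shows that $P_m>0$ on $(0,I_\omega]$ for $0<m<\omega$. By Eq.~(\ref{system}), $p_m$ then decreases from $1$ on this interval for every $0<m\le\omega$. Furthermore, $p_\omega(I_\omega)<0$ and $\int_0^{I_\omega}p_\omega\,dI=0$.

Let $\lambda=-1/p_\omega(I_\omega)$. Define $u=1+\lambda p_\omega$ for $I\le I_\omega$, and $u=0$ beyond. This function is continuous and non-negative, and $\int u\,dI=I_\omega$. Our trial function is
\be
\Phi(z)=\int_z^\infty\frac{U}{f}\,dz,\qquad U=Wu .
\ee
It vanishes for $I\ge I_\omega$. Its flux $f\partial_z\Phi=-U$ is continuous and vanishes at the core, so $\Phi$ lies in the domain of $H$. On its support, $U=W+\lambda\chi_\omega$ and $H\Phi=f^{-1}\partial_zU=1+\lambda\varphi_\omega$. Eq.~(\ref{parseval}) and an integration by parts give
\begin{align}
\int m^2\hat\Phi^2d\rho&=\int\frac{U^2}{f}\,dz=\int u^2dI,\\
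\int m^4\hat\Phi^2d\rho&=\int(\partial_zU)(1+\lambda\varphi_\omega)\,dz=\lambda\omega^2\int\frac{U\chi_\omega}{f}\,dz=\omega^2\int u(u-1)\,dI .
\end{align}
Subtracting, we obtain the sum rule
\be\label{sumrule}
\int m^2\left(1-\frac{m^2}{\omega^2}\right)\hat\Phi(m)^2\,d\rho(m)=\int u\,dI=I_\omega .
\ee

It remains to bound $\hat\Phi$ for $0<m<\omega$. Integration by parts gives $\hat\Phi(m)=\int u\,p_m\,dI$, which is at most $I_\omega$ because $u\ge0$ and $p_m\le1$. On the other hand, Eq.~(\ref{system}) implies
\[
\frac{d}{dI}\left(P_mp_\omega-P_\omega p_m\right)=(m^2-\omega^2)\,p_mp_\omega ,
\]
and therefore
\be
\hat\Phi(m)=P_m(I_\omega)\left(\frac1{m^2}+\frac1{\omega^2-m^2}\right)>0 .
\ee
Hence $\hat\Phi^2\le I_\omega^2$ below $\omega$. The modes with $m\ge\omega$ contribute non-positively to Eq.~(\ref{sumrule}), so $I_\omega\le I_\omega^2S(\omega)$. With Eq.~(\ref{Iomega}), this proves
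\be\label{light}
\boxed{\ S(\omega)\ge\frac{24}{\xi_1^3}\,\frac{\omega^3}{c^2\Delta}\simeq0.26\,\frac{\omega^3}{c^2\Delta}\qquad\text{for all }\omega>0 .\ }
\ee
No small-mass expansion and no asymptotic form of the metric have been used. In the FC model, Eq.~(\ref{fc}) gives $c^2\Delta\,S/\omega^3\to32/(15\pi)\simeq0.68$ as $\omega\to0$. The dependence on $\omega$, $c$ and $\Delta$ is thus the right one, and the constant is within a factor $2.6$ of the best possible.

The result is stable if the charges are spread over a region $r\le r_0$ in which $\sigma\ge1/2$. As long as $\varphi_m$ stays positive it decreases, so that $\chi_m\le W$. In that region we then have
\be\label{spread}
\varphi_m\ge1-m^2\int_0^z\frac Wf\,dz\ge1-m^2\int_0^t\frac{t\,dt}{\sigma^2}\ge1-2m^2r_0^2 .
\ee
For $2\omega^2r_0^2<1$, inserting $g(m)^2$ in Eq.~(\ref{S}) therefore costs at most a factor $(1-2\omega^2r_0^2)^2$.

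\subsection{The Coulomb interaction at short distances}

A large thickness weakens the two bounds above, but it shows up at short distances. At spacelike momentum $Q$, the Fourier transform of Eq.~(\ref{pot}) defines the effective coupling
\be
\frac{\alpha(Q)}{\alpha}=1+\int\frac{Q^2}{Q^2+m^2}\,g(m)^2d\rho(m).
\ee
Suppose that the charges are confined to $t\le t_0<d$, and let $w$ be a function equal to $1$ in that region. Expanding $w$ in modes and averaging over the charge profile gives $1=\hat w(0)+\int g\,\hat w\,d\rho$. The Cauchy--Schwarz inequality and $a\le1$ then yield
\be\label{var}
\frac{\alpha}{\alpha(Q)}\le\int_0^\infty f\left[w^2+\frac{(\partial_zw)^2}{Q^2}\right]dz\le\int_0^dB\left[w^2+\frac{(\partial_tw)^2}{Q^2}\right]dt .
\ee

For $t>t_0$, choose $w=\cosh Q(d-t)/\cosh Q(d-t_0)$. The last bracket in Eq.~(\ref{var}) becomes $\cosh2Q(d-t)/\cosh^2Q(d-t_0)$. It decreases with $t$, and its mean over $[t_0,d]$ is
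\[
\bar e=\frac{\tanh Q(d-t_0)}{Q(d-t_0)}\le1 .
\]
Since $B$ is non-decreasing, Chebyshev's integral inequality bounds the right-hand side of Eq.~(\ref{var}) by $W(t_0)+[1-W(t_0)]\bar e$. Using $W(t_0)\le t_0/d$, we conclude that
\be\label{short}
\boxed{\ \frac{\alpha(Q)}{\alpha}\ge\frac{Qd}{Qt_0+\tanh Q(d-t_0)},\qquad d=\frac\Delta2 .\ }
\ee
For $t_0=0$ the bound is $Qd\coth Qd$, and it is sharp. Indeed, continuing the decaying solution $(1+Q\bar z)\ex^{-Q\bar z}$ of the FC model to the core gives
\[
\frac{\alpha(Q)}{\alpha}=Qd\,\frac{k+Q+Q\tanh QL}{Q+(k+Q)\tanh QL},
\]
which tends to $Qd\coth Qd$ as $k\to\infty$ at fixed $d$.

\section{Monopoles in string-like brane-worlds}\label{sec-mono}

In this section we examine what the absence of light monopoles implies. Refs.~\cite{HdR,DRA} place a 4D monopole at the brane surface, where its mass is red-shifted by $\sqrt{\sigma(r^*)}$. A naked mass of $10^{16}$\,GeV stays above the TeV scale if $\sqrt{\sigma(r^*)}\gtrsim10^{-13}$. This gives $2r^*\lesssim120/c$ in the GS model and $2r^*\lesssim122/c$ in the HC model. These are \emph{upper} limits, as in Ref.~\cite{HdR}.

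The conditions displayed in Ref.~\cite{DRA} are instead $\exp(-cr^*)\lesssim10^{13}$ and its HC analogue. They hold for every $r^*\ge0$, since their left-hand sides never exceed one. The lower limits quoted there consequently do not follow from them.

If the Georgi--Glashow fields propagate in the bulk, as the photon does, even the upper limits disappear. Let $g_6$ be the 6D gauge coupling and $v$ the Higgs vacuum value, with a non-negative potential, and neglect the back-reaction. Consider a static configuration with the usual monopole asymptotics on each slice of constant $(r,\theta)$, locally uniformly in these coordinates. By continuity, its winding number $n$ is the same on all slices. We discard the non-negative terms that involve the potential or the extra directions, and apply Bogomolny's bound \cite{Bog} to each slice:
\be
M\ge\int dr\,d\theta\,\sqrt{\sigma\beta}\int d^3x\,\frac12\left[(\mathcal B_i^b)^2+\sigma(D_i\phi^b)^2\right]\ge|n|\,\frac{m_W}{\alpha}\int_0^1a\,dW .
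\ee
Here $\mathcal B_i^b$ is the magnetic field, $m_W=g_6v$ and $4\pi\alpha=g_6^2/(2\pi N)$.

In the GS and HC models, $a$ decreases from $1$ to $0$ and $dW=(B/h)|da|$, with $h=-a'/a$. The density $B/h$ is constant in the first model and proportional to $\coth cr$ in the second. In both cases it is a non-decreasing function of $a$, so the mean of $a$ is at least $1/2$. Hence
\be
M\ge|n|\,\frac{m_W}{2\alpha}
\ee
for every $c$. The warping lowers the flat-space Bogomolny bound by at most a factor of two, whatever the thickness.

\section{Bounds on the brane thickness}\label{sec-bounds}

We now compare Eqs.~(\ref{light}) and (\ref{short}) with observations, under two physical assumptions. First, as in Ref.~\cite{DRA}, the observed photon is the zero mode, so that $\alpha(Q)-\alpha$ is negligible at atomic and stellar momenta. Second, the charged leptons are confined to a region $r\le r_0$ in which $\sigma\ge1/2$. The lower limit below needs $r_0\ll10^{-11}$\,m, and the upper limit needs $r_0\le\Delta/20$.

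Consider a vector of mass $m$ whose coupling relative to the photon is $\epsilon$. In a non-relativistic plasma of frequency $\omega_p$ and temperature $T$, longitudinal plasmons convert into it resonantly \cite{APP}. To order $\epsilon^2$, the production rate at energy $E$ is given by Eq.~(2.8) of Ref.~\cite{RR},
\[
\Gamma=\frac\pi2\,\frac{\epsilon^2m^2}{\ex^{E/T}-1}\,\delta(E-\omega_p).
\]
We integrate $E\Gamma$ over phase space and sum over the modes, with $\epsilon^2\to g^2d\rho$. By Eq.~(\ref{spread}), we may set $g=1$. The energy loss per unit volume is
\be\label{loss}
\mathcal Q=\frac{\omega_p^3}{4\pi(\ex^{\omega_p/T}-1)}\int_{m<\omega_p}m^2\sqrt{1-\frac{m^2}{\omega_p^2}}\,d\rho\ \ge\ \frac{6\,\omega_p^6}{\pi\xi_1^3\,(\ex^{\omega_p/T}-1)\,c^2\Delta},
\ee
where we used $\sqrt{1-s}\ge1-s$ and Eq.~(\ref{light}). All other channels only add to the loss.

The red-giant criterion allows an anomalous loss of about $10$\,erg\,g$^{-1}$s$^{-1}$, at $T\simeq10^8$\,K and a mean core density of $2\times10^5$\,g\,cm$^{-3}$ \cite{Raffelt}. These conditions correspond to $\omega_p\simeq T\simeq8.6$\,keV and $\mathcal Q\lesssim6.3\times10^{-12}$\,eV$^5$. The last member of Eq.~(\ref{loss}) then equals $5.0\times10^{21}\,{\rm eV}^6/(c^2\Delta)$, whence
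\be\label{lower}
c^2\Delta\gtrsim8\times10^{23}\ {\rm GeV}.
\ee
This number inherits the order-one uncertainty of the one-zone criterion and of the non-relativistic approximation.

For the upper limit we use the muon magnetic moment, which was applied to a 5D thick brane in Ref.~\cite{Casadio}. At one loop, the massive modes contribute \cite{LPR}
\be
\delta a_\mu=\frac\alpha\pi\int_0^1ds\,(1-s)\left[\frac{\alpha(Q_s)}{\alpha}-1\right],\qquad Q_s^2=\frac{m_\mu^2s^2}{1-s}.
\ee
Since $t\le r$, we may take $t_0=d/10$ in Eq.~(\ref{short}). The resulting lower bound on $\delta a_\mu$ increases with $d$. For $m_\mu d\ll1$ it equals $0.081\,(\alpha/\pi)\,m_\mu^2d^2$.

The measured value differs from the Standard Model prediction by $38(63)\times10^{-11}$ \cite{WP}. At two standard deviations $\delta a_\mu\le1.64\times10^{-9}$, which gives $d\lesssim0.028$\,GeV$^{-1}$. Combining this with Eq.~(\ref{lower}), we obtain
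\be\label{window}
\boxed{\ \frac{8\times10^{23}\ {\rm GeV}}{c^2}\lesssim\Delta\lesssim0.056\ {\rm GeV}^{-1}\simeq1.1\times10^{-17}\ {\rm m}.\ }
\ee
The window is empty unless $c\gtrsim4\times10^{12}$\,GeV.

The lower limit in Eq.~(\ref{window}) exceeds both relations of Ref.~\cite{DRA} for all $c\lesssim10^{22}$\,GeV. At $c=10^{-2}$\,GeV it is formally of order $10^{12}$\,m, against the $10^{-16}$\,m quoted there, so that this value of $c$ is excluded. The upper limit is twelve orders of magnitude below the torsion-balance one.

In the HC model $\Delta\le4\sqrt\ex/c$, and Eq.~(\ref{lower}) requires $c\gtrsim10^{23}$\,GeV. This curvature is far above the Planck scale, so smoothing the core in this way does not make a bulk photon viable. In the GS model we get $c\gtrsim2\times10^{23}$\,GeV. For that single geometry the dedicated calculation of Ref.~\cite{FG}, which uses transverse plasmons at the central density, remains stronger by a factor of about $14$.

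The thin-brane limit on $c$ does not, however, hold for thick branes. By Eq.~(\ref{fc}), the FC model with $c=10^{15}$\,GeV and $\Delta=10^{-4}$\,GeV$^{-1}$ has the light spectrum of a thin brane with $k\simeq1.3\times10^{25}$\,GeV. It passes both the stellar and the muon tests, although its $c$ lies nine orders of magnitude below the limit of Ref.~\cite{FG}. The quantity that stars constrain throughout the class is $c^2\Delta$.

\section{Conclusions}\label{sec-conc}

The null energy condition forces every non-compact string-like brane obeying conditions (i) and (ii) to violate Coulomb's law by at least $16/(\pi c^2\Delta x)$, and the GS model attains this minimum. It also forces a definite weight of massive modes below any given mass, and a growth of the effective coupling at momenta above $1/\Delta$. These three inequalities are exact. Combined with stellar cooling and the muon magnetic moment, they confine the thickness to $8\times10^{23}\,{\rm GeV}/c^2\lesssim\Delta\lesssim1.1\times10^{-17}$\,m. The non-observation of monopoles, in contrast, provides no lower limit in the GS and HC models.

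Our bounds do not cover a radial dimension cut off at finite $r$, or a photon trapped by additional couplings. We also do not claim that the geometries inside the window pass all other tests. As a perspective, an electroweak version of Eq.~(\ref{short}) would allow collider data to be used for the upper limit. The optimal constant in Eq.~(\ref{light}), which lies between $0.26$ and $0.68$, remains to be determined.

\end{document}
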